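\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\partial}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\stat}[2]{\par\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{\Large\bf Closed Self-Similar Solutions of Every Genus\\ in the Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
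\maketitle

\begin{abstract}
We prove that for every $k\ge0$ there are infinitely many closed immersed surfaces of genus $k$ in $\R^3$, none of them a multiple cover, which shrink self-similarly under the mean curvature flow. The proof is a gluing construction that uses no symmetry and works in any Riemannian 3-manifold. It also shows that a nondegenerate two-sided minimal surface has embedded doublings if and only if it is unstable. As a consequence, a generic metric on $S^3$ has infinitely many immersed minimal surfaces of each genus, and in particular infinitely many immersed minimal spheres.
\end{abstract}

\section{Introduction}

The subject of this paper is the possible shape of a first time singularity of the mean curvature flow of closed surfaces in $\R^3$. By Huisken's monotonicity formula [10], such singularities are modelled on {\it self-shrinkers}. These are the surfaces $M$ with
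\begin{equation}
H=\tfrac12\lan x,\nu\ran ,
\end{equation}
so that $\sqrt{-t}\,M$, $t<0$, is a solution of the flow. For embedded mean convex flows the singularities are now well understood. Blow-up solutions are convex and noncollapsing, by White [25] and Sheng and Wang [20]. They have been classified by Bamler and Lai [3], and Sz\'ekelyhidi [22] has constructed a flow with surgery.

Much less is known without mean convexity. Sheng and Wang illustrate this at the beginning of [20] with an open problem: is there, for each $k>1$, a self-similar solution in $\R^3$ which is a closed surface of genus $k$? We show that the answer is yes for immersed surfaces. An immersion is called {\it prime} if it does not factor through a covering of degree greater than one (see \S3 for terminology and notation).

\stat{Theorem 1.1}{For every integer $k\ge0$ there are infinitely many closed, orientable, prime immersed self-shrinkers of genus $k$ in $\R^3$, no two of which differ by an orthogonal transformation. For every sufficiently large $k$ there is also a closed embedded self-shrinker of genus $k$.}

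The first assertion is the main one. We do not settle the problem for {\it embedded} surfaces of small genus.

Self-shrinkers are the minimal surfaces of the metric $e^{-|x|^2/4}dx^2$, and Theorem 1.1 is a special case of two theorems on minimal surfaces. A closed minimal surface is {\it nondegenerate} if it has no nonzero Jacobi field, and {\it unstable} if its Morse index is positive.

\stat{Theorem 1.2}{Let $\Sigma$ be an embedded, nondegenerate, unstable minimal sphere in a Riemannian 3-manifold, and let $k\ge0$. There is $c>0$ such that for every sufficiently large $N$ there is a closed, orientable, prime immersed minimal surface of genus $k$ which consists of $N$ copies of $\Sigma$ joined by $N+k-1$ catenoidal necks. It lies within distance $e^{-cN}$ of $\Sigma$, and its area differs from $N|\Sigma|$ by at most $e^{-cN}$.}

With two sheets instead of many, the same construction gives embedded surfaces.

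\stat{Theorem 1.3}{Let $\Sigma$ be a closed, connected, embedded, two-sided minimal surface in a Riemannian 3-manifold. Suppose $\Sigma$ is nondegenerate and unstable. Then for every sufficiently large $m$ there is a closed embedded minimal surface $M_m$ which consists of two copies of $\Sigma$ joined by $m$ catenoidal necks. Its area is less than $2|\Sigma|$. As $m\to\infty$, $M_m$ converges to $\Sigma$ in the Hausdorff distance and to $2\Sigma$ as a varifold.}

We say that $\Sigma$ {\it can be doubled} if some sequence of closed, connected, embedded minimal surfaces converges in these two senses.

\stat{Corollary 1.1}{A closed, connected, embedded, two-sided, nondegenerate minimal surface in a Riemannian 3-manifold can be doubled if and only if it is unstable.}

A metric is {\it bumpy} if all its closed immersed minimal surfaces are nondegenerate. Bumpy metrics are generic [24].

\stat{Corollary 1.2}{For every bumpy metric on $S^3$ and every $k\ge0$, there are infinitely many prime immersed closed minimal surfaces of genus $k$ with distinct images.}

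Some hypothesis such as nondegeneracy is needed in Theorem 1.2 and Corollary 1.2, since every immersed minimal sphere in the round $S^3$ is an equator [1].

Let us compare these results with earlier work. Angenent [2] found an embedded shrinking torus, and Drugan and Kleene [8] found infinitely many immersed spheres and tori of revolution. An embedded shrinking sphere is round [4]. Noncompact embedded shrinkers were constructed for large genus in [13, 18], and for every genus by Buzano, Nguyen and Schulz [5]. Ketover [16] obtained shrinkers with Platonic symmetry by min-max. Closed embedded shrinkers of large genus, with large symmetry groups, were constructed by M\o ller [17] and by Kapouleas and McGrath [14]. So the second assertion of Theorem 1.1 is new mainly in that a single construction, with no symmetry imposed, gives all large genera. As far as we know, no closed shrinker of genus two, immersed or embedded, had been shown to exist.

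The doubling problem goes back to Kapouleas [11]. He introduced the approximation of the sheets by sums of Green functions [12]. Kapouleas and McGrath [14] reduced doubling to the existence of suitable families of such sums. The matching condition (3.1) below, and the form of the area expansion in Lemma 6.1, come from these papers. The closest result to Theorem 1.3 that we know is due to Chu and Stern [6]. They made the choice of necks variational, and proved that for a generic metric every two-sided embedded minimal surface {\it of index one} can be doubled. Theorem 1.3 allows any positive index. As for Corollary 1.2, every closed 3-manifold contains infinitely many minimal surfaces [21], but that theorem does not control their genus. A bumpy 3-sphere contains at least four embedded minimal spheres [23].

Our proof rests on two ideas. The first is that necks are small only if some sheet carries many of them, and with two sheets this forces the genus to be large. We therefore attach $m$ necks to one sheet and let almost all of them lead to {\it different} copies of $\Sigma$. The necks are then exponentially small in $m$, while the genus stays fixed. The second is to place the necks by maximizing one particular eigenvalue of a matrix of Green functions, the one whose number is the index of $\Sigma$. This eigenvalue behaves like a ground state: it is simple and its eigenvector is positive. Eigenvalue optimization was used to produce doublings in $S^3$, in a different way, by Karpukhin, Kusner, McGrath and Stern [15].

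Section 2 collects some standard facts, and \S3 fixes the terminology. In \S4 we prove a spectral gap, and in \S5 we use it to locate the necks. The gluing is carried out in \S6. Theorems 1.1--1.3 are proved in \S7, and the two corollaries in \S8.

\section{Preliminaries}

In \S\S2--6, $\Sigma$ is a surface as in Theorem 1.3. Its Jacobi operator and index form are
$$L=\Delta+q,\qquad Q(u)=\int_\Sigma|\nabla u|^2-qu^2,\qquad q=|II|^2+\Ric(\nu,\nu).$$
By assumption $L$ is invertible and $Q$ has index $\iota\ge1$. Let $d$ be the distance on $\Sigma$, and let $D_r(p)$ be the geodesic disc of radius $r$ about $p$.

Let $G(x,y)=G(y,x)$ be the Green function, normalized by $LG(\cdot,y)=2\pi\delta_y$. Near the diagonal it has the expansion
\begin{equation}
G=U\log d+V,\qquad U,V\ \text{smooth},\quad U=1+O(d^2).
\end{equation}
We put $R(y)=V(y,y)$. In particular $G\le C$, $|G|\le C(1+|\log d|)$ and $|\nabla G|\le C/d$.

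Let $\sigma_{p,r}(u)$ be the mean of $u$ over $\p D_r(p)$. Green's formula on $D_r(p)$, applied to $G(\cdot,y)$ and $\log(r/d(\cdot,p))$, gives
\begin{equation}
\sigma_{p,r}\big(G(\cdot,y)\big)=G(p,y)+\log^+\frac r{d(p,y)}+O(r)
\end{equation}
for small $r$, uniformly in $y\ne p$.

Near $\Sigma$ we use Fermi coordinates $(x,z)\in\Sigma\times(-z_0,z_0)$, in which the metric is $g_z+dz^2$. Up to sign, the mean curvature of a graph $z=\phi(x)$ with small $C^1$ norm is
\begin{equation}
L\phi+a^{il}(x,\phi,\nabla\phi)\nabla_{il}\phi+a(x,\phi,\nabla\phi),
\end{equation}
where $a^{il}=O(|\phi|+|\nabla\phi|^2)$ and $a=O(\phi^2+|\nabla\phi|^2)$ are smooth. Its area element is
\begin{equation}
1+\tfrac12(|\nabla\phi|^2-q\phi^2)+O(|\phi|^3+|\phi||\nabla\phi|^2+|\nabla\phi|^4).
\end{equation}

The Euclidean catenoid of waist $\tau$ is given in cylindrical coordinates by $r=\tau\cosh s$, $z=\tau s$. Its metric is $r^2(ds^2+d\theta^2)$. Its unit normal is $(-\sech s\;e_\theta,\tanh s)$, where $e_\theta=(\cos\theta,\sin\theta)$. Its Jacobi operator is $r^{-2}\cL_0$, where
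\begin{equation}
\cL_0=\p_s^2+\p_\theta^2+2\sech^2s .
\end{equation}
The functions $\tanh s$, $s\tanh s-1$, $\sech s\cos\theta$ and $\sech s\sin\theta$ lie in the kernel of $\cL_0$.

Finally we recall a form of Temple's inequality. Suppose a symmetric matrix $A'$ has a simple eigenvalue $\Psi'$ within $\kappa/2$ of a number $\Psi$, and that its other eigenvalues $\lambda$ satisfy $|\lambda-\Psi|\ge\kappa$. Then for every unit vector $v$,
\begin{equation}
|\Psi'-\lan v,A'v\ran|\le 2\kappa^{-1}|(A'-\Psi)v|^2 .
\end{equation}
To see this, expand $v$ in eigenvectors and use $|\lambda-\Psi'|\le2\kappa^{-1}|\lambda-\Psi|^2$.

\section{Terminology and notation}

{\it Patterns}. A pattern is a partition of $\{1,\dots,m\}$ into blocks. It describes a surface with one upper copy of $\Sigma$ and one lower copy for each block. The $j$th neck joins the upper copy to the lower copy whose block contains $j$. If there are $N$ copies in all, the Euler characteristic is $N\chi(\Sigma)-2m$. We use only two patterns.

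The {\it double pattern} has a single block. Here $N=2$, and we put $\gamma=2$.

The {\it star pattern} has the blocks $\{1,\dots,k+1\},\{k+2\},\dots,\{m\}$, where $k\ge0$ is fixed. Here $N=m-k+1$, and we put $\gamma=1$. If $\Sigma$ is a sphere, the Euler characteristic is $2-2k$.

\medskip
{\it The interaction matrix}. For distinct points $p=(p_1,\dots,p_m)$ of $\Sigma$, let
$$K^+_{jl}=G(p_j,p_l)\quad(j\ne l),\qquad K^+_{jj}=R(p_j).$$
Let $K^-_{jl}=K^+_{jl}$ if $j$ and $l$ lie in the same block, and $K^-_{jl}=0$ otherwise. Put $K=K^++K^-$. Thus $K_{jl}=c_{jl}G(p_j,p_l)$ for $j\ne l$, with $c_{jl}\in\{1,2\}$. We shall see that necks of waists $\tau_j>0$ at the points $p_j$ fit between the sheets when
\begin{equation}
(K\tau)_j=2\tau_j\log(2/\tau_j),\qquad j=1,\dots,m.
\end{equation}

{\it Configurations}. A configuration is a pair $(t,p)\in\R^m\times\Sigma^m$ with
\begin{equation}
|t|=1,\qquad t_j\ge m^{-1},\qquad d_{jl}:=d(p_j,p_l)\ge m^{-10}\quad(j\ne l).
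\end{equation}
The configurations form a compact set. To each we associate the matrix
$$A=K+2\diag(\log t_j),$$
whose entries are $O(\log m)$ and are bounded above by $C$. Let $\Psi=\Psi(t,p)$ be the $\iota$th largest eigenvalue of $A$, counted with multiplicity. Let $\Psi^*$ be the maximum of $\Psi$ over all configurations.

A configuration is {\it almost maximal} if $\Psi>\Psi^*-2/m$. It is {\it matched} if $At=\Psi t$. In the latter case
\begin{equation}
\tau=2e^{-\Psi/2}\,t
\end{equation}
solves (3.1), because $2\log(2/\tau_j)=\Psi-2\log t_j$.

\medskip
\noindent{\bf Remark 3.1.} Roughly speaking, to maximize $\Psi$ is to remove from $\Sigma$ a family of $m$ discs, of radii $\tau_j/2$ and of least total area, so that the rest is stable. This explains the choice of eigenvalue, but is not used in the proofs.

\medskip
\noindent{\bf Notation}:\\
$c,C$: positive constants depending only on $\Sigma$, the ambient metric and $k$. The integer $m$ is always assumed large in terms of these data.\\
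$\delta=m^{-20}$, \ $\sigma_j=\sigma_{p_j,\delta}$, \ $\Omega=\Sigma\setminus\bigcup_jD_\delta(p_j)$.\\
$\phi_b=\sum_jb_jG(\cdot,p_j)$, for $b\in\R^m$.\\
$u^\pm=\max(\pm u,0)$, for a function $u$.\\
$|\cdot|$: the Euclidean norm of a vector, or the area of a surface.

\section{The spectral gap}

Fix a configuration. Define $T:H^1(\Sigma)\to\R^m$ by $(Tu)_j=\sigma_j(u)$. For $b\in\R^m$ let $u_b(y)=\sum_jb_j\sigma_j(G(\cdot,y))$. Then $u_b\in H^1$, and
\begin{equation}
Q(u_b,v)=-2\pi\lan b,Tv\ran\qquad\text{for all }v\in H^1 .
\end{equation}
Define a symmetric matrix $S$ by $Sb=Tu_b$. By (2.2), $S_{jl}=G(p_j,p_l)+O(\delta)$ for $j\ne l$, and $S_{jj}=O(\log m)$. Hence for both patterns the operator norm satisfies
\begin{equation}
\|A-\gamma S\|\le C\log m .
\end{equation}
For $w>0$ put $Q_w(u)=Q(u)+\frac{2\pi}w|Tu|^2$.

\stat{Lemma 4.1}{The number of eigenvalues of $S$ in $[w,\infty)$ equals $\iota-\ind Q_w$. In particular $S$ has at most $\iota$ positive eigenvalues.}

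\pf Consider the form $Q(u)+4\pi\lan b,Tu\ran-2\pi w|b|^2$ on $H^1\oplus\R^m$. Completing the square in $b$, and then instead in $u$ by means of (4.1), we can write it as
$$Q_w(u)-2\pi w|b-w^{-1}Tu|^2\qquad\text{and as}\qquad Q(u-u_b)+2\pi\lan b,(S-w)b\ran .$$
So its index is $\ind Q_w+m$. Its index is also $\iota$ plus the number of eigenvalues of $S$ less than $w$. \done

\stat{Lemma 4.2}{We have $cm\le\Psi^*\le Cm$.}

\pf We have $S=2\pi TL^{-1}T^*$. The positive part of $L^{-1}$ has finite rank and smooth eigenfunctions. Hence $S\le Cm$, and (4.2) gives the upper bound.

For the lower bound take $t_j=m^{-1/2}$. Choose $m$ points at mutual distance at least $cm^{-1/2}$, such that the discs $D_j=D_{Cm^{-1/2}}(p_j)$ cover $\Sigma$. These discs have bounded overlap. The mean of $u$ on $D_j$ differs from $\sigma_j(u)$ by at most $C\sqrt{\log m}\,\|\nabla u\|_{L^2(D_j)}$. Summing the Poincar\'e inequalities on the $D_j$ gives
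$$\int u^2\le\frac Cm|Tu|^2+\frac{C\log m}m\int|\nabla u|^2 .$$
Thus $Q_w\ge0$ for $w=cm$ with $c$ small. Now apply Lemma 4.1 and (4.2). \done

The lower bound is the familiar ``crushed ice'' effect of Rauch and Taylor [19].

\stat{Lemma 4.3}{Let $(t,p)$ be almost maximal. Then $\Psi$ is a simple eigenvalue of $A$, and all other eigenvalues are at distance at least $cm$ from it. Its unit eigenvector $b$, with a suitable sign, has the following properties.\\
{\rm(a)} $-Cm^{-1}\log m\le b_j\le Cm^{-1/2}\log m$ for all $j$.\\
{\rm(b)} $\phi_b\ge c\sqrt m$ on a set of area at least $c$.\\
{\rm(c)} $\int_\Omega(\phi_b^-)^2\le C\log m$.}

\pf Let $w$ be the $\iota$th largest eigenvalue of $S$. By (4.2), $\gamma w=\Psi+O(\log m)$, so $cm\le w\le Cm$. By Lemma 4.1, $Q_w\ge0$. We compare $Q_w$ with the form
$$\widetilde Q(u)=Q(u)+\frac{2\pi}w\sum_j\sigma_j(u^2),$$
which satisfies $\widetilde Q(|u|)=\widetilde Q(u)$. The discs $D_\delta(p_j)$ are disjoint, and $0\le\sigma_j(u^2)-\sigma_j(u)^2\le C\int_{D_\delta(p_j)}|\nabla u|^2$. Therefore
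\begin{equation}
0\le Q_w(u)\le\widetilde Q(u)\le Q_w(u)+\frac Cm\int|\nabla u|^2 .
\end{equation}
Let $0\le\lambda_1\le\lambda_2$ be the first two eigenvalues of $\widetilde Q$ with respect to $L^2(\Sigma)$. Let $\psi\ge0$ be a first eigenfunction.

\medskip
{\it Claim}: $\lambda_2\ge c$.

We may assume $\lambda_2\le1$. By continuity, the span of the first two eigenfunctions contains a function $u$ with $\|u^+\|_{L^2}=\|u^-\|_{L^2}=1$. Then $\widetilde Q(u)\le2\lambda_2$, so $u$ is bounded in $H^1$ and hence in $L^4$. It follows that for a fixed $a_0>0$ the sets $\{u>a_0\}$ and $\{u<-a_0\}$ both have area at least $c$.

For $0<a\le a_0$ we use $\widetilde Q(\max(|u|,a))\ge0$. Since $m/w\le C$, this gives
$$\int_{\{|u|<a\}}|\nabla u|^2\le2\lambda_2+Ca^2 .$$
On the other hand, the coarea formula and the isoperimetric inequality on $\Sigma$ give $\int_{\{a/2<u<a\}}|\nabla u|\ge ca$. By the Cauchy--Schwarz inequality, $\{a/2<u<a\}$ has area at least $c$ whenever $\sqrt{\lambda_2}\le a\le a_0$. For $a=2^{-i}a_0$ these sets are disjoint, so only a bounded number of such $a$ can exceed $\sqrt{\lambda_2}$. The claim follows.

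\medskip
Since also $\widetilde Q(v)\ge\int|\nabla v|^2-C\int v^2$, the claim gives
\begin{equation}
\widetilde Q(v)\ge c\|v\|_{H^1}^2\qquad\text{whenever }\int v\psi=0 .
\end{equation}
By (4.3) the same holds for $Q_w$. It then holds for $Q_{w/(1-\eta)}=(1-\eta)Q_w+\eta Q$, with a small fixed $\eta>0$. So the last form has index at most one, and by Lemma 4.1 the $\iota-1$ largest eigenvalues of $S$ are at least $w/(1-\eta)$. The eigenvalues after the $\iota$th are nonpositive. With (4.2) this proves the first assertion.

Each row of $A$ has norm at most $C\sqrt m\log m$. So $Ab=\Psi b$ gives $|b_j|\le Cm^{-1/2}\log m$. By (4.2), $Sb=wb+e$ with $|e|\le C\log m$. Hence by (4.1),
$$Q(u_b)=-2\pi\lan b,Sb\ran\le-cm,\qquad Q_w(u_b)=\frac{2\pi}w\lan Sb,e\ran\le C\log m .$$
Moreover $\|u_b\|_{L^4}\le C\sum|b_j|\le C\sqrt m$. Together with the first inequality, this gives $\int u_b^2\ge cm$ and $\int|\nabla u_b|^2\le Cm$.

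Write $u_b=\alpha\psi+v$ with $\int v\psi=0$, and choose the sign of $b$ so that $\alpha\ge0$. By (4.3) and (4.4),
$$c\|v\|^2_{H^1}\le\widetilde Q(v)\le\widetilde Q(u_b)\le C\log m .$$
Since $|\sigma_j(v)|\le C\sqrt{\log m}\,\|v\|_{H^1}$, we obtain $wb_j+e_j=\sigma_j(u_b)\ge-C\log m$. This proves (a).

We also obtain $\int(u_b^-)^2\le C\log m$, and hence $\int(u_b^+)^2\ge cm$. With the $L^4$ bound, this shows that $u_b\ge c\sqrt m$ on a set of area at least $c$. Finally $u_b=\phi_b+O(\delta\sqrt m)$ on $\Omega$ by (2.2), and (b) and (c) follow. \done

\section{Position of the necks}

We now show that in an almost maximal configuration all entries of $b$ are comparable, and that the points do not collide. Both facts are proved by moving one point at a time.

\stat{Lemma 5.1}{Let $(t,p)$ be almost maximal, and let $b$ be as in Lemma 4.3. Then for all $j$ and all $l\ne j$,
$$cm^{-1/2}\le b_j\le Cm^{-1/2},\qquad d_{jl}\ge cm^{-3}.$$}

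\pf Fix $j$, and put
$$f(x)=\sum_{l\ne j}c_{jl}b_lG(x,p_l).$$
The $j$th row of $Ab=\Psi b$ reads
\begin{equation}
\Psi b_j=f(p_j)+O(m^{-1/2}\log^2m).
\end{equation}
Call $x\in\Sigma$ {\it admissible} if $d(x,p_l)\ge m^{-10}$ for all $l\ne j$. Replacing $p_j$ by an admissible $x$ gives a new configuration, with matrix $A'$ and eigenvalue $\Psi'\le\Psi+2/m$. The matrix $E=A'-A$ vanishes outside the $j$th row and column, so $\|E\|\le C\sqrt m\log m$. By Lemma 4.3 we may therefore use (2.6) with $\kappa=cm$.

\medskip
{\it Step 1}. Let $\beta=f(x)/\Psi$, so that $\beta=O(m^{-1/2}\log m)$. Let $v$ be obtained from $b$ by replacing $b_j$ with $\beta$. Then $|v|=1+o(1)$. The $l$th entry of $(A'-\Psi)v$ is $A'_{lj}\beta-A_{lj}b_j$ if $l\ne j$, and is $A'_{jj}\beta$ if $l=j$. Hence $|(A'-\Psi)v|\le C\log^2m$. Using $(A-\Psi)b=0$ we also find
\begin{align*}
\lan v,(A'-\Psi)v\ran&=(A_{jj}-\Psi)b_j^2+2\beta f(x)+(A'_{jj}-\Psi)\beta^2\\
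&=\Psi(\beta^2-b_j^2)+O(m^{-1}\log^3m).
\end{align*}
By (2.6) the left side is at most $Cm^{-1}\log^4m$. Multiplying by $\Psi$, we obtain
\begin{equation}
f(x)^2\le(\Psi b_j)^2+C\log^4m\qquad\text{for all admissible }x.
\end{equation}

At distance at least $m^{-10}$ from all the points $p_l$ we have $f=\gamma\phi_b+O(m^{-1/2}\log^2m)$. So by Lemma 4.3(b) there is an admissible $x$ with $f(x)\ge c\sqrt m$. Then (5.2) gives $|b_j|\ge cm^{-1/2}$, and Lemma 4.3(a) forces $b_j>0$. This holds for every $j$. As the entries of $A$ are bounded above, it follows that $\Psi b_j\le C\sum_lb_l\le C\sqrt m$. The bounds on $b$ are proved.

\medskip
{\it Step 2}. Let $r=m^{-1}$ or $r=m^{-3}$. By (2.2) and Step 1,
$$\sigma_{p_j,r}(f)\ge f(p_j)+m^{-1/2}\Big(c\sum_{l\ne j}\log^+\frac r{d_{jl}}-C\Big).$$
The points which are not admissible make up a fraction at most $Cm^{-6}$ of $\p D_r(p_j)$. We have $f\le C\sqrt m$ everywhere, and $|f|\le C\sqrt m\log m$ at admissible points. Hence some admissible $x\in\p D_r(p_j)$ satisfies
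\begin{equation}
f(x)-f(p_j)\ge m^{-1/2}\Big(c\sum_{l\ne j}\log^+\frac r{d_{jl}}-C\Big).
\end{equation}

First take $r=m^{-1}$. By (5.1), (5.2) and $\Psi b_j\ge c\sqrt m$, the left side of (5.3) is at most $Cm^{-1/2}\log^4m$. So at most $C\log^4m$ indices $l$ have $d_{jl}<1/(2m)$.

Now take $r=m^{-3}$. For the indices just mentioned, $|E_{jl}|\le C\log m$. For all others, and for $l=j$, we have $|E_{jl}|\le Cm^{-2}$. Thus $|Eb|\le Cm^{-1/2}\log^5m$. Applying (2.6) with $v=b$ gives
$$\frac2m\ge\Psi'-\Psi=2b_j\big(f(x)-f(p_j)\big)+O(m^{-1}).$$
By (5.3), $\sum_{l\ne j}\log^+(m^{-3}/d_{jl})\le C$, which is the bound on $d_{jl}$. \done

Let $\cP$ be the set of matched, almost maximal configurations. On $\cP$ we have $t=b$, since $\Psi$ is simple and both vectors are positive. We define $\tau$ on $\cP$ by (3.3), and put
\begin{equation}
B=K-2\diag\big(\log(2/\tau_j)-1\big)=A-\Psi+2 .
\end{equation}

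\stat{Lemma 5.2}{On $\cP$ we have $\|B^{-1}\|\le1$. The set $\cP$ is a smooth manifold without boundary, and $(t,p)\mapsto p$ is a local diffeomorphism from $\cP$ to $\Sigma^m$. The subset $\cP'=\cP\cap\{\Psi\ge\Psi^*-1/m\}$ is compact and contains a point with $\Psi=\Psi^*$.}

\pf By Lemma 4.3, one eigenvalue of $B$ is $2$ and the others have modulus at least $cm-2$. This gives the first assertion.

The matrix $B$ is the derivative in $\tau$ of the difference of the two sides of (3.1). So near a point of $\cP$ the solutions of (3.1) form a smooth graph $\tau=\tau(p)$. For such a solution, $t=\tau/|\tau|$ is an eigenvector of $A(t,p)$ with eigenvalue $2\log(2/|\tau|)$. By continuity and simplicity, this eigenvalue is $\Psi(t,p)$. By Lemma 5.1 the inequalities in (3.2) are strict on $\cP$. Hence these solutions lie in $\cP$, which proves the second assertion.

The set $\cP'$ is closed in the set of configurations, hence compact. Let $(t,p)$ maximize $\Psi$. By Lemma 5.1, the path $t_j(a)^2=(1-a)t_j^2+ab_j^2$, $0\le a\le1$, consists of configurations. Therefore
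$$0\ge\frac{d\Psi}{da}\Big|_{a=0}=\sum_j\frac{b_j^2(b_j^2-t_j^2)}{t_j^2}=\sum_j\frac{(b_j^2-t_j^2)^2}{t_j^2}.$$
So $t=b$, and the configuration is matched. \done

The next lemma will give embeddedness.

\stat{Lemma 5.3}{For the double pattern and $(t,p)\in\cP$, we have $\phi_t\ge1$ on $\Omega$.}

\pf Here $K=2K^+$. By (2.1), (3.1) and Lemma 5.1, on $\p D_\delta(p_j)$ we have
$$\phi_t=t_j\log(2\delta/\tau_j)+O(m^4\delta)\ge c\sqrt m .$$
Fix $a>\max|q|$. Let $h\ge0$ solve $(a-\Delta)h=2a\phi_t^-1_\Omega$ on $\Sigma$. By Lemma 4.3(c), $h\le C\sqrt{\log m}$. On $\Omega$,
$$(a-\Delta)(\phi_t+h)=(a+q)\phi_t+2a\phi_t^-\ge0 .$$
The Green function of $a-\Delta$ with pole at $p_1$ lies between $c$ and $C\log m$ on $\Omega$. Comparing $\phi_t+h$ with a multiple of it gives $\phi_t+h\ge c\sqrt m/\log m$ on $\Omega$. The lemma follows. \done

\section{Gluing}

Put $\eps=e^{-\Psi^*/2}$, so that $e^{-Cm}\le\eps\le e^{-cm}$. In this section and the next, $a\lesssim b$ and $a=\cO(b)$ mean $|a|\le Cm^Cb$, uniformly on $\cP$. Thus
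$$\tau_j\lesssim\eps\lesssim\tau_j,\qquad\log(1/\eps)\lesssim1,$$
and any positive power of $\eps$ absorbs the implied constants. For this reason crude estimates are enough.

\medskip
{\it The approximate solution}. Fix $(t,p)\in\cP$. The upper sheet is the graph of $\phi_\tau$. The lower sheet of a block $I$ is the graph of $-\sum_{j\in I}\tau_jG(\cdot,p_j)$. Put
$$h_j=\tfrac12\big((K^+\tau)_j-(K^-\tau)_j\big)=\cO(\eps).$$
Let $(r,\theta)$ be geodesic polar coordinates at $p_j$. By (2.1) and (3.1), for $r\le\delta$ the two sheets which belong to the $j$th neck are
\begin{align}
z&=\pm\big(\tau_j\log r+(K^\pm\tau)_j\big)+\cO(\eps r)\nonumber\\
&=h_j\pm\tau_j\log(2r/\tau_j)+\cO(\eps r).
\end{align}
For $r\ge2\tau_j$, the two halves of the catenoid $r=\tau_j\cosh s$, $z=h_j+\tau_js$ are
\begin{equation}
z=h_j\pm\tau_j\log(2r/\tau_j)+\cO(\eps^3/r^2).
\end{equation}
The error bounds persist after applying $r\p_r$ and $\p_\theta$ any fixed number of times.

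Let $r_0=\eps^{3/4}$. We replace these two sheets by the catenoid for $r\le r_0$. On $r_0\le r\le2r_0$, where (6.1) and (6.2) differ by $\cO(\eps^{3/2})$, we interpolate by a fixed cut-off function of $r/r_0$. The other sheets are not changed near $p_j$. Doing this for every $j$ gives a closed, connected immersed surface $M$, which depends smoothly on the point of $\cP$. It has a unit normal $\nu$ which points up on the upper sheet and down on the lower sheets.

The relation $r=\tau_j\cosh s$, with $s>0$ on the upper sheet, extends the coordinates $(s,\theta)$ of the $j$th neck to $r\le\delta$. We call $\{|s|\le1\}$ the {\it core} of the neck.

Let $\rho$ be the function on $M$ which equals $r$ on each neck for $r\le\delta$, equals $2\delta$ outside the parts $r\le2\delta$ of the necks, and is a fixed smooth interpolation in between. Dilating by $1/\rho(y)$ about any $y\in M$, we see a piece of surface and an ambient metric with uniform bounds on all derivatives. Hence $\rho^{-2}g_M$ has uniformly bounded geometry. Let $d\mu$ be its area element; then $\mu(M)\lesssim1$. We write $\|\cdot\|$ and $\|\cdot\|'$ for the $C^{2,1/2}$ and $C^{0,1/2}$ norms of this metric.

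For a small function $u$ on $M$, let $M_u$ be the immersed surface $\exp(u\nu)$. Define $\cH(u)$ by
\begin{equation}
\frac d{da}\Big|_{a=0}|M_{u+av}|=-\int_M\cH(u)\,v\,d\mu .
\end{equation}
Then $\cH(u)$ is the mean curvature of $M_u$ times a nowhere vanishing factor, and $|\cH(0)|=\rho^2|H|$. The linearization of $\cH$ at $0$ is
$$\cL=\rho^2\big(\Delta_M+|II|^2+\Ric(\nu,\nu)-H^2\big).$$

\stat{Lemma 6.1}{The following estimates hold.\\
{\rm(a)} $\|\cH(0)\|'\lesssim\eps^{3/2}$.\\
{\rm(b)} On the part $r\le\eps^{1/4}$ of each neck, the coefficients of $\cL-\cL_0$ are $\cO(\eps^{1/4})$ in the norm $\|\cdot\|'$. The same holds for $\cL-\rho^2L$ on each sheet, outside the parts $r<\eps^{1/2}$ of its necks.\\
{\rm(c)} $|M|=N|\Sigma|-4\pi e^{-\Psi}+\cO(\eps^{5/2})$.}

\pf Consider a point of the $j$th neck with $r\le\eps^{1/4}$. Use normal coordinates on $\Sigma$ at $p_j$ together with $z$, and dilate by $1/r$. The ambient metric then differs from the Euclidean one by $\cO(r)$, with derivatives. The surface is an exact catenoid for $r\le r_0$. For $r\ge r_0$ it differs from one by $\cO(\eps^{3/4})$, by (6.1) and (6.2). This proves the first part of (b). It also gives $\rho|H|\lesssim\eps^{3/4}$ for $r\le2r_0$, and hence (a) in this region.

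Outside the parts $r<r_0$ of its necks, each sheet is the graph of a function $\phi$ with $\rho^i|\nabla^i\phi|\lesssim\eps$ for each $i$. This gives the second part of (b). Outside $r<2r_0$ we also have $L\phi=0$. So (2.3) gives
$$\rho^2|H|\lesssim\eps^2+\eps^3/r_0^2\lesssim\eps^{3/2},$$
and likewise for derivatives. This proves (a).

For (c), the Euclidean area of one half of the catenoid in $r\le r_0$ is
$$\pi r_0\sqrt{r_0^2-\tau_j^2}+\pi\tau_j^2\cosh^{-1}\frac{r_0}{\tau_j}
=\pi r_0^2+\pi\tau_j^2\Big(\log\frac{2r_0}{\tau_j}-\frac12\Big)+\cO(\eps^{5/2}).$$
Passing to the true metric changes this by $\cO(\eps r_0^2+r_0^4)=\cO(\eps^{5/2})$. Also $|D_{r_0}(p_j)|=\pi r_0^2+O(\eps^3)$. By (2.4), the interpolation on $r_0\le r\le2r_0$ changes the area by $\cO(\eps^{5/2})$, so we may ignore it.

Now integrate (2.4) over a sheet with the discs $D_{r_0}(p_j)$ at its necks removed. The error term contributes $\cO(\eps^3+\eps^4/r_0^2)=\cO(\eps^{5/2})$. Since $L\phi=0$, the quadratic term is the sum, over these necks, of
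$$-\frac12\int_{\p D_{r_0}(p_j)}\phi\,\p_r\phi=-\pi\tau_j\big(\tau_j\log r_0+(K^\pm\tau)_j\big)+\cO(\eps^2r_0).$$
Altogether, up to $\cO(\eps^{5/2})$, the $j$th neck contributes to $|M|-N|\Sigma|$ the amount
$$2\pi\tau_j^2\log(2/\tau_j)-\pi\tau_j^2-\pi\tau_j(K\tau)_j=-\pi\tau_j^2 ,$$
by (3.1). Finally $\sum\tau_j^2=4e^{-\Psi}$ by (3.3). \done

The horizontal translations of the necks form an approximate kernel of $\cL$. Fix a smooth function $\eta(s)\ge0$, supported in $(-1,1)$ and not identically zero. Let $\cZ$ be the $2m$-dimensional space of functions on $M$ which vanish outside the cores and have the form
\begin{equation}
\zeta=\eta(s)\lan\omega_j,e_\theta\ran,\qquad\omega_j\in T_{p_j}\Sigma,
\end{equation}
on the $j$th core. Let $\cZ^\perp$ be the space of $u\in C^{2,1/2}(M)$ with $\int u\zeta\,d\mu=0$ for all $\zeta\in\cZ$.

\stat{Lemma 6.2}{For every $f\in C^{0,1/2}(M)$ there is a unique pair $(u,\zeta)\in\cZ^\perp\times\cZ$ with $\cL u=f+\zeta$. It satisfies $\|u\|+\|\zeta\|'\lesssim\|f\|'$.}

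\pf The map $(u,\zeta)\mapsto\cL u-\zeta$ is Fredholm of index zero, so only the estimate has to be proved. Put
$$F=\|f\|'+\eps^{1/4}\|u\| .$$
It suffices to show $\sup|u|+\|\zeta\|'\lesssim F$. For then $\|u\|\lesssim F$ by the Schauder estimates, and the term $\eps^{1/4}\|u\|$ can be absorbed.

\medskip
{\it Step 1: the necks}. Fix $j$, and define $\ell>0$ by $\tau_j\cosh\ell=\eps^{1/4}$. Then $\ell\lesssim1$ and $e^{-\ell}\lesssim\eps^{3/4}$. By Lemma 6.1(b), $\cL_0u=\zeta+\cO(F)$ for $|s|\le\ell$. We expand $u$ in a Fourier series in $\theta$.

The mean $y(s)$ of $u$ satisfies $y''+2y\sech^2s=\cO(F)$. By variation of constants,
\begin{equation}
y=\alpha_j\tanh s+\beta_j(s\tanh s-1)+\cO(F),
\end{equation}
where $\alpha_j=y'(0)$ and $\beta_j=-y(0)$ are $\cO(\|u\|)$.

Next let $y(s)$ be the coefficient of $\cos\theta$ or of $\sin\theta$. It satisfies
$$y''-y+2y\sech^2s=\omega\eta+\cO(F),$$
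where $\omega$ is a component of $\omega_j$. The function $W=\sech^2s\,(y\cosh s)'$ satisfies
$$W'=(\omega\eta+\cO(F))\sech s,\qquad W(\pm\ell)=\cO(e^{-\ell}\|u\|).$$
Integrating over $[-\ell,\ell]$ gives $\omega=\cO(F)$, and so $\|\zeta\|'\lesssim F$. Integrating from the nearer endpoint then gives $|W(s)|\lesssim e^{-|s|}F+e^{-\ell}\|u\|$. One more integration yields
$$y(s)=y(0)\sech s+\cO(F+e^{|s|-\ell}\|u\|).$$
On the core, $d\mu=(1+\cO(\eps))\,ds\,d\theta$. Hence $u\in\cZ^\perp$ implies $\int y\eta\,ds=\cO(F)$, and so $y(0)=\cO(F)$.

Finally let $y(s)$ be the $L^2(d\theta)$ norm of the sum of all higher modes. Since $4-2\sech^2s\ge2$, we have $y''\ge2y-\cO(F)$ in the sense of distributions. The maximum principle gives $y\lesssim F+e^{|s|-\ell}\|u\|$.

For $r\le4\eps^{1/2}$ we have $e^{|s|-\ell}\lesssim\eps^{1/4}$. Combining the three estimates with interior elliptic estimates, we find that in $C^{2,1/2}$,
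\begin{equation}
u=\alpha_j\tanh s+\beta_j(s\tanh s-1)+\cO(F)\qquad\text{for }r\le3\eps^{1/2}.
\end{equation}

{\it Step 2: the sheets}. By (6.6), on the upper and lower annuli $\eps^{1/2}\le r\le2\eps^{1/2}$ of the $j$th neck we have $u=v_j^\pm+\cO(F)$ in $C^{2,1/2}$, where
$$v_j^\pm=\pm\alpha_j+\beta_j\big(\log(2r/\tau_j)-1\big).$$
Fix a sheet, and let $I$ be the set of its necks. Define a function $v$ on $\Sigma\setminus\{p_j:j\in I\}$ as follows. It equals $v_j^\pm$ in $D_{\eps^{1/2}}(p_j)$. It equals $u$ outside the discs of twice this radius. In between we interpolate by a cut-off function.

Then $Lv=2\pi\sum_{j\in I}\beta_j\delta_{p_j}+e$. Outside the discs $D_{\eps^{1/2}}(p_j)$ we have $|e|\lesssim\rho^{-2}F$, by Lemma 6.1(b). Inside them $|e|\lesssim|\log r|\,\|u\|$. Since $\log(1/\eps)\lesssim1$, it follows that $\int|G(x,\cdot)e|\lesssim F$ for every $x$. As $L$ is invertible,
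\begin{equation}
v=\sum_{j\in I}\beta_jG(\cdot,p_j)+\cO(F).
\end{equation}
Letting $r\to0$ at $p_j$ in (6.7), on each of the two sheets of the $j$th neck, we obtain
$$\pm\alpha_j+\beta_j\big(\log(2/\tau_j)-1\big)=(K^\pm\beta)_j+\cO(F).$$
By (5.4), the sum of these two equations says that $B\beta=\cO(F)$. Lemma 5.2 gives $\beta=\cO(F)$, and then $\alpha=\cO(F)$. Now (6.6) and (6.7) give $\sup|u|\lesssim F$. \done

\stat{Lemma 6.3}{For each point of $\cP$ there is a unique $u\in\cZ^\perp$ with $\|u\|\le\eps^{5/4}$ and $\cH(u)\in\cZ$. It is smooth, depends smoothly on the point, and satisfies $\|u\|\lesssim\eps^{3/2}$. The function $\cA=|M_u|$ on $\cP$ satisfies
\begin{equation}
\cA=N|\Sigma|-4\pi e^{-\Psi}+\cO(\eps^{5/2}).
\end{equation}}

\pf Write $\cH(u)=\cH(0)+\cL u+\cN(u)$. After dilating by $1/\rho(y)$ about $y$, the function $\cH(u)/\rho(y)$ is a smooth function of position and of the 2-jet of $u/\rho(y)$, with uniform bounds. Since $\eps\lesssim\rho$, on the ball $\|u\|\le\eps^{5/4}$ we have
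$$\|\cN(u)-\cN(v)\|'\lesssim\eps^{-1}(\|u\|+\|v\|)\,\|u-v\| .$$
Let $P$ be the map $f\mapsto u$ of Lemma 6.2. By Lemma 6.1(a), $u\mapsto-P(\cH(0)+\cN(u))$ is a contraction of this ball in $\cZ^\perp$, and its values are $\cO(\eps^{3/2})$. Its fixed point is the required function. Smoothness follows from elliptic regularity and the implicit function theorem.

For $0\le a\le1$ we have $\cH(au)=\cO(\eps^{3/2})$. So (6.3) gives $|M_u|-|M|=\cO(\eps^3)$, and (6.8) follows from Lemma 6.1(c). \done

\stat{Lemma 6.4}{At a critical point of $\cA$ the surface $M_u$ is minimal.}

\pf Let $\zeta=\cH(u)$ at this point, and let $\omega=(\omega_1,\dots,\omega_m)$ be as in (6.4). By Lemma 5.2 there is a path in $\cP$ through the point with $\dot p_j=\omega_j$. Measure the angle $\theta$ at $p_j$ from a parallel frame. Identify the surfaces $M$ along the path so that the coordinates $(s,\theta)$ on the cores are preserved.

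Differentiating (3.1) gives $\dot\tau=-B^{-1}\dot K\tau$. Hence $\dot\tau_j$ and $\dot h_j$ are $\cO(\eps|\omega|)$. On the $j$th core, the position, the normal $\nu$ and the density $d\mu/ds\,d\theta$ are smooth functions of $s,\theta,h_j,\tau_j$ and the frame at $p_j$. These functions extend smoothly to $\tau_j=0$. So their derivatives along the path are $\cO(|\omega|)$. The velocity of the immersion $\exp(u\nu)$ on this core is therefore
$$Y=\omega_j+\dot u\,\nu'+\cO(\eps|\omega|).$$
Here $\nu'$ is the velocity of the normal geodesic, and $\omega_j$ is regarded as a constant horizontal vector in the coordinates at $p_j$.

Let $\nu_u$ be the normal of $M_u$. By (6.3) and the first variation formula,
$$\dot\cA=-\int\zeta\,\frac{\lan Y,\nu_u\ran}{\lan\nu',\nu_u\ran}\,d\mu .$$
The term $\dot u\nu'$ contributes exactly $-\int\zeta\dot u\,d\mu$. Keep $\zeta$ fixed as a function of $(s,\theta)$, and differentiate $\int u\zeta\,d\mu=0$ along the path. This shows that the contribution is $\cO(\eps^{3/2}|\omega|^2)$.

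On the cores, both $\nu_u$ and $\nu'$ equal $(-\sech s\;e_\theta,\tanh s)+\cO(\eps^{1/2})$. We conclude that
$$0=\dot\cA=\Big(\pi\int\eta\sech s\,ds+\cO(\eps^{1/2})\Big)|\omega|^2 .$$
Hence $\omega=0$, that is, $\cH(u)=0$. \done

Lemmas 6.3 and 6.4 follow the usual variational form of the Lyapunov--Schmidt reduction. Its advantage here is that the maximum of $\Psi$ need not be nondegenerate. For the shrinking sphere it never is, because of the rotations.

\section{Proof of Theorems 1.1--1.3}

Take either pattern, with $m$ large. The function $\cA$ attains its maximum on the compact set $\cP'$ of Lemma 5.2. By (6.8), its value at a point with $\Psi=\Psi^*$ exceeds its value at any point with $\Psi=\Psi^*-1/m$ by
$$4\pi\eps^2(e^{1/m}-1)+\cO(\eps^{5/2})>0 .$$
So the maximum is attained in the open subset $\{\Psi>\Psi^*-1/m\}$ of the manifold $\cP$. By Lemma 6.4, the corresponding surface $M_u$ is minimal. It is closed, connected and two-sided. It lies within distance $\cO(\eps)$ of $\Sigma$, and
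\begin{equation}
|M_u|=N|\Sigma|-4\pi\eps^2\big(1+O(1/m)\big).
\end{equation}

After dilation by $1/\tau_j$, each fixed portion $|s|\le C$ of the $j$th neck of $M_u$ is $\cO(\eps^{1/2})$-close in $C^2$ to the same portion of the standard catenoid. These portions are therefore embedded. They are mutually disjoint, since $d_{jl}\ge cm^{-3}$.

\medskip
\noindent{\bf Proof of Theorem 1.2.} A sphere is two-sided. Use the star pattern with $m=N+k-1$. The surface $M_u$ is two-sided in the orientable manifold $\Sigma\times(-z_0,z_0)$, so it is orientable. Its Euler characteristic is $2N-2m=2-2k$, so its genus is $k$. The bounds on distance and area follow from the above and $\eps\le e^{-cm}$.

Suppose the immersion factors through a covering of degree greater than one. Then each point shares its image and its tangent plane with some other point. At a point with $s=0$ the normal is almost horizontal. Outside the cores, the vertical component of the normal has modulus at least $\tanh1-o(1)$. So the other point also lies in a core. This is impossible, because the cores are embedded and disjoint. Hence the immersion is prime. \done

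\noindent{\bf Proof of Theorem 1.3.} Use the double pattern. Away from the parts $r<2\tau_j$ of the necks, $M$ consists of two graphs over $\Sigma$ with bounded slope. Their heights differ by at least $c\eps/\sqrt m$. For $r\le\delta$ this follows from the equation of the catenoid and (6.1), and on $\Omega$ it follows from Lemma 5.3.

Since $\|u\|\lesssim\eps^{3/2}$ and $\eps\lesssim\rho$, the surface $M_u$ also consists of two graphs over the complement of the discs $D_{3\tau_j}(p_j)$. Their heights differ from those of $M$ by $\cO(\eps^{3/2})$, so these graphs are disjoint. Over each disc $D_{4\tau_j}(p_j)$ the surface is embedded, as noted above. Hence $M_m=M_u$ is embedded.

By (7.1) its area is less than $2|\Sigma|$ and tends to $2|\Sigma|$. Outside the discs $D_{r_0}(p_j)$, whose total area tends to zero, both graphs tend to zero in $C^1$. The two convergence statements follow. \done

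\noindent{\bf Proof of Theorem 1.1.} Give $\R^3$ the metric $e^{-|x|^2/4}dx^2$, whose minimal surfaces are the solutions of (1.1). Let $\Sigma$ be the sphere $|x|=2$. For a variation with Euclidean normal speed $f$, the second variation of its area is (see [7])
$$e^{-1}\int_\Sigma|\nabla f|^2-\big(|II|^2+\tfrac12\big)f^2=e^{-1}\int_\Sigma|\nabla f|^2-f^2 ,$$
where all quantities are Euclidean. The eigenvalues of $-\Delta-1$ on $\Sigma$ are $l(l+1)/4-1$, $l=0,1,2,\dots$. None is zero, and the first two are negative. So $\Sigma$ is nondegenerate and unstable.

Theorem 1.2 gives a prime closed shrinker of genus $k$ for every large $N$. On it the quantity $\max\big||x|-2\big|$ is positive, and it tends to zero as $N\to\infty$. This quantity is invariant under orthogonal transformations, so infinitely many of the shrinkers are mutually inequivalent. Theorem 1.3 with $m=k+1$ gives a closed embedded shrinker of genus $k$ for every large $k$. \done

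\section{Doublings and bumpy metrics}

\noindent{\bf Proof of Corollary 1.1.} If $\Sigma$ is unstable, apply Theorem 1.3. Otherwise, being nondegenerate, $\Sigma$ is strictly stable, and its first eigenfunction $\psi>0$ satisfies $L\psi<0$. For small $a\ne0$, the mean curvature vector of the graph $z=a\psi$ then points strictly towards $\Sigma$. These graphs foliate a neighborhood of $\Sigma$. By the maximum principle, every closed minimal surface in this neighborhood is contained in $\Sigma$. So $\Sigma$ cannot be doubled. \done

For the second corollary we quote a result of Haslhofer and Ketover [9].

\stat{Proposition 8.1}{Every bumpy metric on $S^3$ has an embedded minimal sphere of index one.}

\noindent{\bf Proof of Corollary 1.2.} The sphere $\Sigma$ of Proposition 8.1 is nondegenerate and unstable. Theorem 1.2 gives prime minimal surfaces of genus $k$ in arbitrarily small neighborhoods of $\Sigma$. None of them is contained in $\Sigma$, so infinitely many have distinct images. \done

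\end{document}
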